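\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of a transplantation theorem]{A short proof of the weighted transplantation theorem for Jacobi coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Transplantation, Jacobi coefficients, discrete Hilbert transform, Muckenhoupt weights}
\subjclass[2020]{Primary: 42C10. Secondary: 42A50}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arenas, Ciaurri, and Labarga that the transplantation operators for Jacobi coefficients are bounded on $\ell^p(\N,w)$ for $w\in A_p(\N)$, $1<p<\infty$, and are of weak type $(1,1)$ for $w\in A_1(\N)$. A single application of Green's identity shows that they are sums of four discrete Hilbert transforms with bounded multipliers, up to an error controlled through the maximal operator.
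\end{abstract}

\maketitle

\section{Introduction}
For $\alpha,\beta>-1$ and $n\in\N=\{0,1,2,\ldots\}$, let $P_n^{(\alpha,\beta)}$ be the Jacobi polynomial of degree $n$ (see \cite[Chapter~IV]{Szego}), and put
\[
p_n^{(\alpha,\beta)}(x)=\kappa_n^{(\alpha,\beta)}\Big(\sin\frac{x}{2}\Big)^{\alpha+1/2}\Big(\cos\frac{x}{2}\Big)^{\beta+1/2}P_n^{(\alpha,\beta)}(\cos x),\qquad 0<x<\pi.
\]
The constants $\kappa_n^{(\alpha,\beta)}>0$ are chosen to make these functions an orthonormal basis of $L^2(0,\pi)$. Thus $\mathcal{F}_{\alpha,\beta}f=\sum_m f(m)p_m^{(\alpha,\beta)}$ defines a unitary map from $\ell^2(\N)$ onto $L^2(0,\pi)$, and the transplantation operator $T_{\alpha,\beta}^{\gamma,\delta}=\mathcal{F}_{\gamma,\delta}^{-1}\mathcal{F}_{\alpha,\beta}$ converts the coefficients of a function in one basis into its coefficients in another. For $f\in\ell^2(\N)$,
\begin{equation}
\label{eq:trans}
T_{\alpha,\beta}^{\gamma,\delta}f(n)=\sum_{m=0}^\infty K(n,m)f(m),\qquad
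K(n,m)=\int_0^\pi p_n^{(\gamma,\delta)}(x)p_m^{(\alpha,\beta)}(x)\,dx.
\end{equation}

Transplantation began with the work of Guy \cite{Guy} on Hankel transforms. For coefficients, inequalities with power weights were proved by Askey and Wainger \cite{AW} in the ultraspherical case and by Askey \cite{Askey} in the Jacobi case. Betancor, Castro, Fari\~na, and Rodr\'{\i}guez-Mesa \cite{BCFR} reached Muckenhoupt weights for a range of ultraspherical parameters by building a discrete local Calder\'on--Zygmund theory. Arenas, Ciaurri, and Labarga \cite{ACL} then used that theory to treat Jacobi parameters down to $-1/2$. They split the operator according to the parities of $n$ and $m$, and most of their work goes into the regularity of the resulting kernels. This takes an iterated use of Green's identity, together with bounds for $p_{n+2}^{(\alpha,\beta)}-p_n^{(\alpha,\beta)}$ and its derivative. Our purpose is to prove their theorem without any of these steps.

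To state it, let $w$ be a weight, that is, a positive sequence on $\N$. The spaces $\ell^p(\N,w)$, $1\le p<\infty$, and $\ell^{1,\infty}(\N,w)$ are defined by the finiteness of
\[
\|f\|_{\ell^p(\N,w)}=\Big(\sum_{n=0}^\infty|f(n)|^pw(n)\Big)^{1/p}
\quad\text{and}\quad
\|f\|_{\ell^{1,\infty}(\N,w)}=\sup_{t>0}\,t\sum_{|f(n)|>t}w(n).
\]
Write $\langle f\rangle_I$ for the mean of $f$ over a finite interval $I\subset\N$. The Muckenhoupt class $A_p(\N)$ consists of the weights for which
\[
[w]_{A_p}=
\begin{cases}
\sup_I\,\langle w\rangle_I\,\langle w^{-1/(p-1)}\rangle_I^{p-1}, & 1<p<\infty,\\[2pt]
\sup_I\,\langle w\rangle_I\,\max_I w^{-1}, & p=1,
\end{cases}
\]
is finite. The following is \cite[Theorem~1.1]{ACL}, without the assumptions $\alpha\ne\gamma$ and $\beta\ne\delta$ made there.

\begin{thm}
\label{thm:trans}
Assume that $\alpha,\beta,\gamma,\delta\ge-1/2$, $1\le p<\infty$, and $w\in A_p(\N)$. There is a constant $C$ such that every $f\in\ell^2(\N)\cap\ell^p(\N,w)$ satisfies
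\begin{enumerate}
\item[i)] $\|T_{\alpha,\beta}^{\gamma,\delta}f\|_{\ell^p(\N,w)}\le C\|f\|_{\ell^p(\N,w)}$, if $p>1$;
\item[ii)] $\|T_{\alpha,\beta}^{\gamma,\delta}f\|_{\ell^{1,\infty}(\N,w)}\le C\|f\|_{\ell^1(\N,w)}$, if $p=1$.
\end{enumerate}
Hence $T_{\alpha,\beta}^{\gamma,\delta}$ has a unique bounded linear extension to $\ell^p(\N,w)$, with values in $\ell^p(\N,w)$ in the first case and in $\ell^{1,\infty}(\N,w)$ in the second.
\end{thm}

Since $T_{\gamma,\delta}^{\alpha,\beta}$ inverts $T_{\alpha,\beta}^{\gamma,\delta}$ on $\ell^2(\N)$, we recover by density the norm equivalence of \cite{ACL}.

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:trans}, with $p>1$, the norms $\|T_{\alpha,\beta}^{\gamma,\delta}f\|_{\ell^p(\N,w)}$ and $\|f\|_{\ell^p(\N,w)}$ are equivalent on $\ell^p(\N,w)$.
\end{cor}

The proof builds on three earlier ideas. The comparison of $K$ with the Hilbert kernel goes back to \cite{AW,Askey}. Askey obtains it, for comparable indices, by multiplying two-term asymptotic expansions of the Jacobi polynomials and estimating the resulting oscillatory integrals, and he treats the other indices separately. Green's identity on a truncated interval is the tool used in \cite{ACL} to show that $|K(n,m)|\le C/|n-m|$. Finally, in \cite{ACL-conv} the same authors study multipliers of intervals for a single Jacobi system. There Green's identity leaves only a Wronskian, which they turn into Hilbert transforms with bounded multipliers, plus terms handled by the maximal operator and duality.

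For two different systems, Green's identity also produces an integral containing the difference of two singular potentials. If one truncates at distance $1/(n+1)$ from the endpoints, as in \cite{ACL}, the bound for its contribution is as large as the Hilbert kernel. Our observation is that one should truncate at distance about $|n^2-m^2|^{-1/2}$. Then this integral and the discarded ends are both harmless, and the Wronskian carries the whole singularity. The same computation works for comparable and for distant indices. About the orthonormal functions $p_n^{(\alpha,\beta)}$ it uses only their differential equation and their uniform boundedness.

\section{Proof of Theorem \ref{thm:trans}}
Put $h(k)=1/k$ for $k\ne0$ and $h(0)=0$. The discrete Hilbert transform and the maximal operator are
\[
Hf(n)=\sum_{m=0}^\infty h(n-m)f(m),\qquad \mathcal{M}f(n)=\sup_{I\ni n}\,\langle|f|\rangle_I,\qquad n\in\N.
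\]
We use their classical weighted inequalities.

\begin{thm}[{\cite[Theorem~10]{HMW} and \cite{Muck}}]
\label{thm:classical}
If $1<p<\infty$ and $w\in A_p(\N)$, then $H$ and $\mathcal{M}$ are bounded on $\ell^p(\N,w)$. If $w\in A_1(\N)$, then $H$ is bounded from $\ell^1(\N,w)$ into $\ell^{1,\infty}(\N,w)$.
\end{thm}

The sources treat $H$ on $\mathbb{Z}$ and $\mathcal{M}$ on $\mathbb{R}$. One passes to $\N$ in the usual way: extend $f$ by zero and $w$ by $w(-1-n)=w(n)$, and, for $\mathcal{M}$, regard sequences as step functions. Both operations on $w$ preserve the $A_p$ condition.

Our error terms will be bounded by the symmetric kernel
\[
R(n,m)=\frac{1}{\sqrt{(\max\{n,m\}+1)(|n-m|+1)}}+\frac{1}{(|n-m|+1)^2}.
\]

\begin{lem}
\label{lem:error}
Let $w\in A_p(\N)$. The operator $\mathcal{R}f(n)=\sum_{m}R(n,m)|f(m)|$ is bounded on $\ell^p(\N,w)$ if $1<p<\infty$, and from $\ell^1(\N,w)$ into $\ell^{1,\infty}(\N,w)$ if $p=1$.
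\end{lem}

\begin{proof}
We may take $f\ge0$. Then $\mathcal{R}f\le Sf+S^*f$, where
\[
Sf(n)=\sum_{m\le n}R(n,m)f(m),\qquad S^*f(n)=\sum_{m\ge n}R(n,m)f(m).
\]
On $\{0,\ldots,n\}$ the function $R(n,\cdot)$ is positive and increasing, so it is a combination, with nonnegative coefficients, of the indicators of the intervals $\{k,\ldots,n\}$. Therefore
\[
Sf(n)\le\mathcal{M}f(n)\sum_{m=0}^nR(n,m)=\mathcal{M}f(n)\sum_{j=1}^{n+1}\Big(\frac{1}{\sqrt{(n+1)j}}+\frac1{j^2}\Big)\le4\mathcal{M}f(n).
\]
This settles $S$, by Theorem~\ref{thm:classical} if $p>1$, and if $p=1$ by the inequality $\|\mathcal{M}f\|_{\ell^{1,\infty}(\N,w)}\le C\|f\|_{\ell^1(\N,w)}$ for $w\in A_1(\N)$, which follows from \cite{Muck} by the same extension.

For $S^*$, the symmetry of $R$ gives, for all $g\ge0$,
\[
\sum_n g(n)S^*f(n)=\sum_m f(m)Sg(m)\le4\sum_m f(m)\mathcal{M}g(m).
\]
If $p>1$ and $p'=p/(p-1)$, then $w^{1-p'}\in A_{p'}(\N)$. The right side is thus at most $C\|f\|_{\ell^p(\N,w)}\|g\|_{\ell^{p'}(\N,w^{1-p'})}$, and $S^*$ is bounded on $\ell^p(\N,w)$ by duality. If $p=1$, we take $g=w$ and use $\mathcal{M}w\le[w]_{A_1}w$ to see that $S^*$ is bounded on $\ell^1(\N,w)$.
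\end{proof}

All that we need about $K$ is the next statement, proved in Section~\ref{sec:kernel}.

\begin{propo}
\label{propo:kernel}
For $\alpha,\beta,\gamma,\delta\ge-1/2$ there are bounded sequences $r_j,s_j$, $1\le j\le4$, and a constant $C$ such that
\begin{equation}
\label{eq:kernel}
\Big|K(n,m)-h(n-m)\sum_{j=1}^4r_j(n)s_j(m)\Big|\le CR(n,m),\qquad n,m\in\N.
\end{equation}
\end{propo}

To deduce Theorem~\ref{thm:trans}, let $f\in\ell^2(\N)\cap\ell^p(\N,w)$. By \eqref{eq:trans} and \eqref{eq:kernel},
\[
|T_{\alpha,\beta}^{\gamma,\delta}f(n)|\le C\sum_{j=1}^4|H(s_jf)(n)|+C\,\mathcal{R}f(n),\qquad n\in\N,
\]
where all the series converge absolutely because $f\in\ell^2(\N)$. Since $|s_jf|\le C|f|$, Theorem~\ref{thm:classical} and Lemma~\ref{lem:error} give i) and ii). The extensions exist and are unique because finitely supported sequences are dense in $\ell^p(\N,w)$ and the target spaces are complete. \qed

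\section{Proof of Proposition \ref{propo:kernel}}
\label{sec:kernel}
In this section all constants, including those implied by $O$, depend only on the Jacobi parameters. Let $a,b\ge-1/2$. The function $u=p_n^{(a,b)}$ solves
\[
u''+\Big(n+\frac{a+b+1}{2}\Big)^2u=\Big(\frac{a^2-1/4}{4\sin^2(x/2)}+\frac{b^2-1/4}{4\cos^2(x/2)}\Big)u
\]
(see \cite[eq.~(4.24.2)]{Szego}), and it is bounded uniformly in $n$ and $x$ (see \cite[Theorem~7.32.2]{Szego} or \cite[Theorem~1]{NEM}). Hence, with $\nu=\max\{1,n+(a+b+1)/2\}$,
\begin{equation}
\label{eq:facts}
|u(x)|\le B,\qquad |u''(x)+\nu^2u(x)|\le\frac{B}{\sin^2x},\qquad 0<x<\pi,
\end{equation}
where $B$ is independent of $n$. (Taking the maximum with $1$ changes $\nu^2u$ by at most $|u|$.) These inequalities force $u$ to be close to a sinusoid, in the following sense. The proof is in Section~\ref{sec:lemma}.

\begin{lem}
\label{lem:wave}
Let $\nu\ge1$, and let $u\in C^2(0,\pi)$ be a real function satisfying \eqref{eq:facts}. Then there is $c\in\mathbb{C}$, with $|c|\le6B$, such that
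\[
\Big|u(x)-\frac{i}{\nu}u'(x)-ce^{i\nu x}\Big|\le\frac{B}{\nu\sin x},\qquad 0<x<\pi.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{propo:kernel}]
Let $u=p_n^{(\gamma,\delta)}$ and $v=p_m^{(\alpha,\beta)}$. Denote by $N$ and $M$ the corresponding values of $\nu$, and by $\xi_n$ and $\eta_m$ the corresponding values of $c$. Thus $N$ and $\xi_n$ do not depend on $m$, while $M$ and $\eta_m$ do not depend on $n$. Put
\[
d=N-M,\qquad \Phi(x)=\frac12\im\big(\xi_n\overline{\eta_m}\,e^{idx}\big),
\]
so that $\Phi=O(1)$ and $\Phi'=O(|d|)$. We claim that
\begin{equation}
\label{eq:claim}
K(n,m)=\frac{\Phi(\pi)-\Phi(0)}{d}+O\big(|N^2-M^2|^{-1/2}\big),\qquad |d|\ge1.
\end{equation}
Interchanging $u$ and $v$ reverses the signs of both $\Phi$ and $d$, so we may assume that $d\ge1$. Set
\[
\varepsilon=(N^2-M^2)^{-1/2},\qquad\text{and note that}\qquad \frac1N\le\varepsilon\le\frac1d\le1.
\]

By \eqref{eq:facts}, the Wronskian $W=uv'-u'v$ satisfies
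\[
W'=uv''-u''v=\varepsilon^{-2}uv+O(\sin^{-2}x).
\]
We multiply by $\varepsilon^2$ and integrate over $[\varepsilon,\pi-\varepsilon]$, where $\sin^{-2}x$ has integral $2\cot\varepsilon\le2/\varepsilon$. On the rest of $(0,\pi)$ we use $uv=O(1)$. This gives
\begin{equation}
\label{eq:green}
K(n,m)=\varepsilon^2W(\pi-\varepsilon)-\varepsilon^2W(\varepsilon)+O(\varepsilon).
\end{equation}

To evaluate $W$ at $x\in\{\varepsilon,\pi-\varepsilon\}$, put $U=u-iu'/N$ and $V=v-iv'/M$. At these two points Lemma~\ref{lem:wave} yields
\[
U=\xi_ne^{iNx}+O\Big(\frac1{N\varepsilon}\Big),\qquad V=\eta_me^{iMx}+O\Big(\frac1{M\varepsilon}\Big).
\]
In particular $U=O(1)$, since $N\varepsilon\ge1$. Substituting first for $V$ and then for $U$, and using $M\le N$, we find
\[
MU\overline{V}=MU\overline{\eta_m}\,e^{-iMx}+O(1/\varepsilon)=M\xi_n\overline{\eta_m}\,e^{idx}+O(1/\varepsilon).
\]
Now $\im(U\overline{V})=uv'/M-u'v/N$ and $\im U=-u'/N$, so
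\[
W=M\im(U\overline{V})+d\,v\im U=2M\Phi(x)+O(1/\varepsilon)=(N+M)\Phi(x)+O(1/\varepsilon),
\]
where the last two steps use $d\le1/\varepsilon$. As $\varepsilon^2(N+M)=1/d$, formula \eqref{eq:green} becomes
\[
K(n,m)=\frac{\Phi(\pi-\varepsilon)-\Phi(\varepsilon)}{d}+O(\varepsilon).
\]
Since $\Phi'/d=O(1)$, this proves \eqref{eq:claim}.

It remains to rewrite \eqref{eq:claim} in terms of $n$ and $m$. The identity $\im(z\overline{\zeta})=\im z\re\zeta-\re z\im\zeta$ shows that
\[
\Phi(\pi)-\Phi(0)=\frac12\im\big(\xi_ne^{iN\pi}\,\overline{\eta_me^{iM\pi}}\big)-\frac12\im\big(\xi_n\overline{\eta_m}\big)=\sum_{j=1}^4r_j(n)s_j(m)
\]
for all $n,m$, with bounded sequences $r_j$ and $s_j$. Fix $\sigma\ge1$ such that $N-n$ and $M-m$ always lie in $[0,\sigma]$. Then $|d-(n-m)|\le\sigma$. If $|n-m|\ge2\sigma$, it follows that
\[
|d|\ge\frac{|n-m|}{2}\ge1,\qquad \Big|\frac1d-\frac1{n-m}\Big|\le\frac{2\sigma}{(n-m)^2},\qquad |N^2-M^2|\ge\frac{|n^2-m^2|}{2},
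\]
and so \eqref{eq:claim} implies \eqref{eq:kernel}. If $|n-m|<2\sigma$, then \eqref{eq:kernel} holds because its left side is bounded and $R(n,m)\ge(2\sigma+1)^{-2}$.
\end{proof}

\section{Proof of Lemma \ref{lem:wave}}
\label{sec:lemma}
The argument is the classical variation of constants, as in the Liouville--Stekloff method (see \cite[Section~8.61]{Szego}).

\begin{proof}[Proof of Lemma \ref{lem:wave}]
Let $z(x)=(u(x)-iu'(x)/\nu)e^{-i\nu x}$ and $c=z(\pi/2)$. Then
\[
z'(x)=-\frac{i}{\nu}\big(u''(x)+\nu^2u(x)\big)e^{-i\nu x},
\]
so \eqref{eq:facts} gives
\[
|z(x)-c|\le\frac{B}{\nu}\Big|\int_{\pi/2}^x\frac{dt}{\sin^2t}\Big|=\frac{B|\cot x|}{\nu}\le\frac{B}{\nu\sin x},
\]
which is the required inequality. To bound $c$, note that on $[\pi/2,\pi/2+1/\nu]$ we have $\sin x\ge\cos1>1/2$, and hence $|u''|\le5B\nu^2$. By Taylor's formula,
\[
\frac{|u'(\pi/2)|}{\nu}\le\Big|u\Big(\frac\pi2+\frac1\nu\Big)-u\Big(\frac\pi2\Big)\Big|+\frac{5B}{2}\le5B.
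\]
Thus $|c|\le|u(\pi/2)|+|u'(\pi/2)|/\nu\le6B$.
\end{proof}

\end{document}
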